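\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

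\title{\textsc{Percolation in hyperbolic space without a nonuniqueness phase}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $d\geq 3$, we construct a bounded degree unimodular random rooted graph that is quasi-isometric to the hyperbolic space $\bbH^d$ and has $p_c=p_u$. No such graph exists when $d=2$. The examples are obtained from an arbitrary Cayley graph of a cocompact lattice by adding parallel edges along an invariant random set of arbitrarily small density. The construction also works in complex and quaternionic hyperbolic spaces of dimension at least three.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph, and let $G[p]$ be the random subgraph given by \textbf{Bernoulli bond percolation}, in which edges are open independently with probability $p$. The components of $G[p]$ are called clusters. The model has two natural transitions, located at the \textbf{critical parameter} and the \textbf{uniqueness threshold}
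\begin{align*}
p_c(G)&=\inf\{p : G[p]\text{ has an infinite cluster almost surely}\},\\
p_u(G)&=\inf\{p : G[p]\text{ has exactly one infinite cluster almost surely}\}.
\end{align*}
Benjamini and Schramm \cite{BS96} conjectured that $p_c<p_u$ for every nonamenable quasi-transitive graph. Lattices in hyperbolic space have been a central test case. The planar case was treated by Lalley \cite{Lal} and by Benjamini and Schramm \cite{BS01}, and Hutchcroft \cite{Hut} proved the conjecture for all Gromov hyperbolic graphs. A proof of the full conjecture for bond percolation appears in a recent preprint of OpenAI \cite{OAI}.

Much of the theory of percolation on Cayley graphs uses symmetry only through the mass-transport principle, and so extends to \emph{unimodular random rooted graphs} \cite{AL}. Angel and Hutchcroft \cite{AH} showed that the inequality $p_c<p_u$ does not extend in this way. Their counterexample is built from a product, and its infinite clusters merge because they lie in parallel copies of one factor. Since hyperbolic spaces are very far from being products, one might hope that negative curvature can take the place of transitivity.

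\begin{question}\label{q:main}
Let $(G,\rho)$ be a bounded degree unimodular random rooted graph that is almost surely quasi-isometric to $\bbH^d$. Must $p_c(G)<p_u(G)$?
\end{question}

When $d=2$ the answer is yes. In this case $G$ has nonconstant harmonic Dirichlet functions, and the argument of Gaboriau and Lyons \cite{Gab,Lyo} deducing nonuniqueness from this property needs no symmetry beyond mass transport; see \cite{AHNR} for related results on planar maps. When $d\geq 3$ there are no such functions. The answer is still yes for quasi-transitive graphs by \cite{Hut}, and work of Irlbeck and M\"uller \cite{IM} on Poisson--Voronoi percolation gives another instance in which uniqueness is harder to achieve in $\bbH^d$ than in a product. In this paper we show that the answer is nevertheless negative in every dimension above two.

\begin{theorem}\label{thm:dimension}
Let $d\geq 2$. There exists a bounded degree unimodular random rooted graph that almost surely is quasi-isometric to $\bbH^d$ and has $p_c=p_u$ if and only if $d\geq 3$.
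\end{theorem}

In fact, counterexamples exist arbitrarily close to every cocompact lattice. Given an integer $D$, a graph $\bbG$ and a set $F$ of its edges, let $\bbG^F$ be the graph in which each edge of $F$ is replaced by $D$ parallel edges. We call the edges of $F$ \textbf{reinforced}.

\begin{theorem}\label{thm:main}
Let $\bbX$ be the hyperbolic space of dimension $d\geq3$ over the reals, the complex numbers or the quaternions, and let $\bbG$ be a Cayley graph of a cocompact lattice $\Gamma\leq\Isom(\bbX)$. For every $0<q<p_c(\bbG)$ there exists $D$ with the following property. For every $\eps>0$ there is a $\Gamma$-invariant random set of edges $F$, containing each edge with probability at most $\eps$, such that
\[
p_c(\bbG^F)=p_u(\bbG^F)=q\qquad\text{almost surely.}
\]
The same $D$ can be used for all $q\geq p_c(\bbG)/2$.
\end{theorem}

The graph $\bbG^F$ is unimodular and nonamenable, and has exactly the same graph metric as $\bbG$. Thus a bounded, arbitrarily sparse perturbation can remove the entire nonuniqueness phase while moving $p_c$ as little as we like. In the quaternionic case the group $\Gamma$ has Kazhdan's property (T). There are also versions of the examples for simple graphs and for site percolation, see Section \ref{sec:end}.

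The proof uses quasi-Fuchsian groups whose convex cores have very large volume. Their convex hulls can be packed invariantly so as to fill almost all of $\bbH^3$ while staying far apart. In the empty space beside each hull we draw a surface, cut it into large reinforced pieces, and tune the gaps so that the pieces are rarely joined at $q$ but usually joined just above $q$. Superposing independent packings with increasingly large hulls forces all these surfaces to merge at every $p>q$. The larger spaces are handled by covering them with intersecting copies of $\bbH^3$.

Several ingredients come from earlier work. Fixing a threshold by means of many unlikely connections between large robust pieces is an idea from \cite{AH}. Our packings use the reflection trick of Scott \cite{Sco} and Agol, Long and Reid \cite{ALR}. The merging arguments follow H\"aggstr\"om and Peres \cite{HP} and Lyons and Schramm \cite{LS}.

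\section{Basic constructions}

\subsection{Environments with summable connection probabilities}

Fix $\bbX$, $\Gamma$, $\bbG$ and $q$ as in Theorem \ref{thm:main}. We normalize the metric $\dist$ on $\bbX$ to have maximal sectional curvature $-1$. Choose $o\in\bbX$ with trivial stabilizer, identify $g\in\Gamma$ with the point $go$, and write $|g|=\dist(o,g)$. Using a bounded Borel fundamental domain, fix a $\Gamma$-equivariant map $x\mapsto\lfloor x\rfloor$ from $\bbX$ to $\Gamma$ that moves points a bounded distance. Unless indicated otherwise, $C$ and $c$ denote positive constants that depend only on these choices and on $\bbG$, and not on $q$ or $D$.

An \textbf{environment} is a set $F$ of edges of $\bbG$. For $B\subseteq\Gamma$, let $E(B)$ be the set of edges with both endpoints in $B$. We give every edge of $\bbG$ a list of $D$ copies with independent uniform labels in $[0,1]$. The graph $\bbG^F$ consists of the first copy of every edge and all copies of the edges of $F$, and $\bbG^F[p]$ consists of those among them with label at most $p$. This couples all environments and parameters monotonically.

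Given a nonnegative $\kappa\in\ell^1(\Gamma)$, we say that $F$ is \textbf{$\kappa$-controlled} if
\[
\P\bigl(x\conn y\text{ in }\bbG^F[q]\bigr)\leq\kappa(x^{-1}y)\qquad\text{for all }x,y\in\Gamma .
\]
We write $\|\kappa\|$ for the $\ell^1$ norm, $*$ for convolution, and $T_\kappa(r)=\sum_{|g|\geq r}\kappa(g)$. The expected cluster size in $\bbG[q]$ is finite \cite{AB,DCT}, so the empty environment is $\kappa_0$-controlled for some $\kappa_0$.

\begin{lemma}\label{lem:threshold}
For every $\kappa$, every $p\in(q,1)$ and every $\alpha>0$ there exists $r$ with the following property. Let $F$ be $\kappa$-controlled, let $S,S'\subseteq\Gamma$ satisfy $\dist(S,S')\geq r$, and let $E$ be a set of edges of $\bbG^F$. If $S$ and $S'$ are joined by an open path in $E$ with probability at least $\alpha$ at parameter $q$, then they are so joined with probability at least $1-\alpha$ at parameter $p$.
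\end{lemma}

\begin{proof}
Let $a$ be $D(p-q)/(1-q)$ times the indicator of the generating set. Decreasing $p$, we may assume that $\|a\|\|\kappa\|<1$. View $\bbG^F[p]$ as the union of $\bbG^F[q]$ and an independent percolation of parameter $(p-q)/(1-q)$. By the BK inequality \cite[Section 2.3]{Gri}, its connection probabilities are bounded by the summable function $\kappa^+=\sum_{m\geq0}(\kappa*a)^{*m}*\kappa$.

Replace $E$ by a finite subset for which the connection probability $\psi$ satisfies $\psi(q)\geq\alpha/2$. A pivotal edge has an endpoint that is connected to a vertex at distance at least $r/2-C$. Thus, throughout $[q,p]$, each edge is pivotal with probability at most $\gamma=2T_{\kappa^+}(r/2-C)$. Talagrand's inequality \cite{Tal} states that under this condition $\psi'\geq c\,\psi(1-\psi)\log(1/\gamma)$, with $c$ universal. Since $\gamma\to0$ as $r\to\infty$, the claim follows by integration.
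\end{proof}

The following consequence of hyperbolicity will allow us to work with summability alone, without any assumption on the rate of decay of $\kappa$.

\begin{lemma}\label{lem:count}
For every $a$ there exists $C(a)$ such that, for all $t\geq0$, each $g\in\Gamma$ has at most $C(a)$ factorizations $g=g_1g_2$ with $|g_1|+|g_2|\leq|g|+a$ in which $|g_1|$ or $|g_2|$ lies in $[t-a,t+a]$.
\end{lemma}

\begin{proof}
Since triangles are thin, $g_1$ is within bounded distance of the geodesic $[o,g]$. Its distance from one of the two endpoints is prescribed up to $a$, so it lies in one of two sets of bounded diameter.
\end{proof}

Say that two subsets of $\Gamma$ are \textbf{close} if, for some $r$, infinitely many points of the first are within distance $r$ of the second.

\begin{lemma}\label{lem:merge}
Let $p<p'$.
\begin{enumerate}
\item Let $K,K'$ be random subsets of $\Gamma$, and let $x_i\to\infty$ be a deterministic sequence in $\bbX$. If the sequences $\dist(x_i,K)$ and $\dist(x_i,K')$ are tight, then $K$ and $K'$ are close almost surely.
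\item Almost surely, any two close clusters of $\bbG^F[p]$ lie in the same cluster of $\bbG^F[p']$.
\item Let $F$ be an equivariant function of a $\Gamma$-invariant process $\xi$ that is independent of the labels. Suppose that an infinite cluster $K$ of $\bbG^F[p]$ can be selected as an equivariant function of $\xi$ and $(\bbG^F[s])_{s\leq p}$. Then $\bbG^F[p']$ has a unique infinite cluster almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, Fatou's lemma shows that both distances are at most $r$ for infinitely many $i$, with probability tending to one as $r\to\infty$. For 2, condition on $\bbG^F[p]$. Two close clusters are joined by infinitely many disjoint paths of bounded length, and one of these is open at $p'$.

Item 3 is the argument of \cite{HP}. Suppose that an infinite cluster $K'$ of $\bbG^F[p']$ has graph distance $r\geq1$ from $K$. This distance is attained at infinitely many vertices of $K'$, since otherwise the vertices of $K'$ could each divide a unit mass among the minimizers, contradicting the mass-transport principle. Now fix $r$ and condition on $\xi$, on $(\bbG^F[s])_{s\leq p}$, and on the restriction of $\bbG^F[p']$ to the vertices at graph distance at least $r$ from $K$. The edges leading from distance $r$ to distance $r-1$ are open at $p'$ independently, each with probability at least $p'-p$. Hence every cluster of the restriction with infinitely many vertices at distance $r$ is joined to a vertex at distance $r-1$. So $K'$ does not exist.
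\end{proof}

\subsection{Invariant families of three-dimensional subspaces}

By a \textbf{subspace} we mean a totally geodesic isometric copy in $\bbX$ of the real hyperbolic space $\bbH^3$. A reader interested only in $\bbX=\bbH^3$ may take $\cA_k=\{\bbX\}$ below and skip the proof.

\begin{proposition}\label{prop:subspaces}
There is a random sequence $(\cA_k)_{k\geq1}$ of nonempty families of subspaces, invariant in law under $\Isom(\bbX)$, with the following properties almost surely.
\begin{enumerate}
\item Distinct members of $\cA_k$ are at distance at least $1$.
\item Every member of $\cA=\bigcup_k\cA_k$ belongs to $\cA_k$ for infinitely many $k$.
\item Any two members of $\cA$ are joined by a finite chain in $\cA$ in which consecutive members share a bi-infinite geodesic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bbF$ be the underlying division algebra. Realize $\bbX$ as the set of negative lines in the right vector space $\bbF^{d+1}$ for the form
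$\langle x,y\rangle=-\sqrt2\,\bar x_0y_0+\bar x_1y_1+\dots+\bar x_dy_d$.
Let $L=\mathbb Q(\sqrt2)$, and let $\bbF_L$ and $\mathcal O$ be the spans of the standard real basis of $\bbF$ over $L$ and over $\Z[\sqrt2]$. The Galois conjugate of the form is definite, so the group $\Lambda$ of matrices over $\mathcal O$ preserving the form acts properly and cocompactly on $\bbX$ \cite{BHC}.

A \emph{frame} is a list of four nonzero orthogonal vectors in $\bbF_L^{d+1}$, the first of which is negative. By Gram--Schmidt, any shorter list of this kind extends to a frame. The negative vectors in the real span $V$ of a frame define a subspace $A$. Let $\cA^0$ be the countable $\Lambda$-invariant family of these subspaces. The stabilizer $\Lambda_A$ acts cocompactly on $A$, by the same theorem applied to $SO(V)$, which we extend $\bbF$-linearly and let act trivially on the orthogonal complement.

We first check property 3 for $\cA^0$. Given frames $(x,u,\ldots)$ and $(x,u',\ldots)$ with the same first vector, use $d\geq3$ to choose a nonzero $w\in\bbF_L^{d+1}$ orthogonal to $x,u,u'$. Frames $(x,u,w,\cdot)$ and $(x,u',w,\cdot)$ then complete a chain. Now suppose that the first vectors are $x$ and $x'$. Multiplying the second frame by a scalar does not change its subspace, so we may assume that $\langle x,x'\rangle\in L$, and that $x$ and $x'$ span a plane over $L$. This plane has orthogonal bases $(x,y)$ and $(x',y')$. Extending both by the same two vectors gives two frames for one subspace, which reduces us to the first case.

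Next we show that each $A\in\cA^0$ has a $1$-separated orbit under some finite index normal subgroup of $\Lambda$. This is a standard separability argument. Let $\sigma$ be the orthogonal projection, for the trace form, from the Lie algebra of the unitary group of $\langle\cdot,\cdot\rangle$ onto $\mathfrak{so}(V)$. An element $g\in\Lambda$ preserves $A$ if and only if it normalizes $\mathfrak{so}(V)$, that is, if and only if $\Ad g$ commutes with $\sigma$. After scaling $\sigma$, we may regard both as matrices over $\Z[\sqrt2]$. By cocompactness, the elements $g\in\Lambda\setminus\Lambda_A$ with $\dist(A,gA)\leq1$ form finitely many double cosets $\Lambda_Ag_i\Lambda_A$. Choose an integer $m$ such that no $\Ad g_i$ commutes with $\sigma$ modulo $m$. The kernel of $\Ad$ modulo $m$ avoids all these double cosets, as required.

Thus every $\Lambda$-orbit in $\cA^0$ splits into finitely many $1$-separated classes that are permuted by $\Lambda$. List the orbits so that each appears infinitely often, and let $\cA_k$ be a uniformly chosen class of the $k$th orbit, independently for different $k$. This sequence satisfies 1--3 and has a $\Lambda$-invariant law. Translating it by an independent isometry whose coset modulo the image of $\Lambda$ is Haar distributed makes the law $\Isom(\bbX)$-invariant.
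\end{proof}

\section{Walls}

\subsection{The geometry of a wall}

Fix the tiling of $\bbH^2$ by regular quadrilaterals meeting five at a vertex. We speak of its \textbf{tiles} and their \textbf{sides}, call two tiles adjacent if they share a side, and write $z_v$ for the centre of the tile $v$. Let $\varrho$ be the metric of $\bbH^2$. Fix a torsion-free subgroup $\Theta$ of finite index in the group of orientation-preserving symmetries of the tiling.

A \textbf{wall} $W$ in $\bbH^3$ is a conformal or anticonformal bijection $\phi$ from $\bbH^2$ to a Jordan domain $\Omega$ in the sphere at infinity that conjugates $\Theta$ to a quasi-Fuchsian group $H$ with limit set $\partial\Omega$. We identify walls that differ by precomposition with an element of $\Theta$, and regard the images under $\phi$ of the tiles and sides as the tiles and sides of $W$. The \textbf{hull} $\Hull(W)$ is the convex hull of $\partial\Omega$ in $\bbH^3$. The group $H$ acts cocompactly on it.

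For $z\in\bbH^2$, let $\beta(z)\in\partial\Hull(W)$ be the point at which a growing horoball centred at $\phi(z)$ first touches the hull. For $t\geq 0$, let $f_t(z)$ be the point at distance $t$ from $\beta(z)$ on the ray towards $\phi(z)$. We call $\beta(z_v)$ the \textbf{base point} of the tile $v$. By cocompactness, the hull lies within bounded distance of the set of base points, with a bound that depends on $W$. In contrast, the following estimates are uniform.

\begin{lemma}\label{lem:wall}
There are universal constants $C$ and $C(r)$ such that, for every wall, every $t\geq0$ and all $z,w\in\bbH^2$,
\begin{align}
\dist(f_t(z),f_t(w))&\leq C+Ce^t\varrho(z,w),\label{eq:upper}\\
\dist(f_t(z),f_t(w))&\geq\dist(\beta(z),\beta(w))+2t+2\log\min\{\varrho(z,w),1\}-C,\label{eq:lower}
\end{align}
and each ball of radius $r$ contains the base points of at most $C(r)$ tiles.
\end{lemma}

\begin{proof}
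Use the upper half-space model with $\infty\in\partial\Omega$. Let $\delta(\zeta)$ be the Euclidean distance from $\zeta\in\Omega$ to $\partial\Omega$, and put $\tilde f_t(\zeta)=(\zeta,e^{-t}\delta(\zeta))$. Let $\zeta=\phi(z)$. The hull contains the vertical line above a nearest boundary point of $\zeta$, so $\beta(z)$ lies in the closed horoball at $\zeta$ of Euclidean radius $\delta(\zeta)$. It also lies outside the open half-ball of radius $\delta(\zeta)$ about $\zeta$. These two conditions give $\cosh\dist(\beta(z),\tilde f_0(\zeta))\leq2$. Since asymptotic rays do not diverge, $\dist(f_t(z),\tilde f_t(\zeta))\leq2$ for all $t\geq0$. It therefore suffices to consider $\tilde f_t$.

By the Schwarz lemma and Koebe's quarter theorem, the Poincar\'e metric of $\Omega$ is within a factor $2$ of $|d\zeta|/\delta(\zeta)$. As $\delta$ is $1$-Lipschitz, $\tilde f_t\circ\phi$ is $Ce^t$-Lipschitz, which proves \eqref{eq:upper}.

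Write $\zeta'=\phi(w)$, $\delta=\delta(\zeta)$, $\delta'=\delta(\zeta')$, $a=|\zeta-\zeta'|/\sqrt{\delta\delta'}$ and $d_t=\dist(\tilde f_t(\zeta),\tilde f_t(\zeta'))$. Then
\[
4\sinh^2(d_t/2)=e^{2t}a^2+\frac{(\delta-\delta')^2}{\delta\delta'},
\qquad\text{so that}\qquad e^{d_t}\geq e^{2t}a^2\quad\text{and}\quad e^{d_0}\leq2+2a^2 .
\]
Suppose that $\delta\geq\delta'$. If $|\zeta-\zeta'|\geq\delta/2$ then $a\geq1/2$. Otherwise, integrating along the segment $[\zeta,\zeta']$ gives $\varrho(z,w)\leq4a$. Thus $a\geq\frac14\min\{\varrho(z,w),1\}$, and \eqref{eq:lower} follows. The same bound shows that the points $\tilde f_0(\phi(z_v))$ are uniformly separated, which gives the last claim.
\end{proof}

\subsection{Invariant packings by hulls}

\begin{proposition}\label{prop:packing}
For every $R\geq1$ and $\delta>0$ there is a random nonempty collection of walls in $\bbH^3$, invariant in law under $\Isom(\bbH^3)$, such that
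\begin{enumerate}
\item the hulls of distinct walls are at distance at least $R$, and
\item any given closed ball of radius $R$ lies in the interior of one of the hulls with probability at least $1-\delta$.
\end{enumerate}
\end{proposition}

We call such a collection an \textbf{$(R,\delta)$-packing}.

\begin{proof}
We first find a wall whose hull is much larger than its boundary. Let $\Sigma=\bbH^2/\Theta$. For each mapping class $\tau$, Bers' simultaneous uniformization theorem \cite{Ber} gives a quasi-Fuchsian group $H$ whose two conformal boundaries are the marked surfaces $\Sigma$ and $\tau\Sigma$. Let $W$ be the wall given by the first of these. Brock \cite[Theorems 1.1 and 1.2]{Bro} proved that the volume
$\mathsf V=\vol(\Hull(W)/H)$
is comparable, up to additive and multiplicative constants, to the Weil--Petersson distance between $\Sigma$ and $\tau\Sigma$, and that this metric is naturally quasi-isometric to the pants graph. The pants graph has infinite diameter and finitely many orbits of vertices, so we can choose $\tau$ to make $\mathsf V$ arbitrarily large.

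Every point of $\partial\Hull(W)$ is the first point touched by a horoball centred in one of the two complementary domains of the limit set, as one sees by following the outward normal to a supporting plane. Both domains have quotients isometric to $\Sigma$. Applying \eqref{eq:upper} with $t=0$ to each of them, we find that $\partial\Hull(W)$ is within a universal distance of the union of two $H$-orbits. Hence the $r$-neighbourhood of $\partial\Hull(W)$ has volume at most $\mathsf v(r)$ modulo $H$, where $\mathsf v(r)<\infty$ does not depend on $\tau$.

Now tile $\bbH^3$ by regular right-angled dodecahedra, and let $\Delta$ be the associated reflection group. Call the planes containing the faces \emph{mirrors}. For a nonempty convex set $U$, let $P(U)$ be the intersection of all closed half-spaces that contain $U$ and are bounded by mirrors. As in \cite{Sco,ALR}, there is a universal $r_0$ such that $P(U)$ lies in the $r_0$-neighbourhood of $U$. Indeed, fix a dodecahedron $Q$. The sphere at infinity is covered by the open discs of finitely many mirror half-spaces disjoint from $Q$. Every half-space sufficiently far from $Q$, and hence every convex set sufficiently far from $Q$, is contained in one of these. Since $P(U)$ is a right-angled polyhedron, it is a fundamental domain for the subgroup of $\Delta$ generated by the reflections in its faces.

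Let $J=\Isom(\bbH^3)$. We regard a point $\omega$ of $J/H\times J/\Delta$ as an isometric copy $W_\omega$ of $W$ together with an isometric copy of the system of mirrors. Let $P_\omega$ be the polyhedron obtained, using these mirrors, from the $R$-neighbourhood of $\Hull(W_\omega)$. Let $\cW_\omega$ be the orbit of $W_\omega$ under the reflection group of $P_\omega$. This collection satisfies property 1.

Let $\nu$ be the product of the invariant measures on $J/H$ and $J/\Delta$, normalized so that the $\nu$-measure of $\{(gH,g'\Delta):x\in gU\}$ is $\vol(U/H)$ for every $x\in\bbH^3$ and every $H$-invariant Borel set $U$. Put $Z_x=\{\omega:x\in P_\omega\}$, so that
\[
\mathsf V\leq\nu(Z_x)\leq\mathsf V+\mathsf v(R+r_0).
\]
Sample $\omega$ from the normalized restriction of $\nu$ to $Z_x$. We claim that the law of $\cW_\omega$ does not depend on $x$. Given $y\in\bbH^3$, for almost every $\omega\in Z_x$ there is a unique element $\gamma$ of the reflection group of $P_\omega$ with $y\in\gamma P_\omega$. The map $\omega\mapsto\gamma\omega$ is a bijection from $Z_x$ to $Z_y$ up to null sets, and it does not change $\cW_\omega$. It fixes the second coordinate and, for each value of that coordinate, acts on the first piecewise by countably many elements of $J$. It therefore preserves $\nu$, which proves the claim.

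As $\nu$ is $J$-invariant, the claim implies that the law of $\cW_\omega$ is $J$-invariant. The closed ball of radius $R$ about $x$ lies in the interior of $\Hull(W_\omega)$ with probability at least
$(\mathsf V-\mathsf v(R))/(\mathsf V+\mathsf v(R+r_0))$,
and this exceeds $1-\delta$ when $\mathsf V$ is large.
\end{proof}

\section{Hyperbolicity and uniqueness}

\subsection{Reinforcing a wall}

From now on, a wall means a wall in some subspace of $\bbX$. For a tile $v$ we put $b_v=\lfloor\beta(z_v)\rfloor$. The next proposition shows that a wall can be reinforced so as to be subcritical at $q$ and highly supercritical at any prescribed $p>q$.

\begin{proposition}\label{prop:level}
There exists $D$ such that, for every $\kappa$ and every $p\in(q,1)$, there exist $t,R^0<\infty$ and $\kappa'\in\ell^1(\Gamma)$ with the following property. Given a $\kappa$-controlled environment $F$ and a wall $W$, one can assign to each tile $v$ a set $B_v\subseteq\Gamma$ within distance $t+C$ of its base point and a vertex $c_v\in B_v$, measurably and $\Gamma$-equivariantly, so that the following hold.
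\begin{enumerate}
\item Let $\cV$ be a collection of tiles from any number of walls, in which tiles from different walls have base points at distance at least $R^0$. Then $F\cup\bigcup_{v\in\cV}E(B_v)$ is $\kappa'$-controlled.
\item For each side $e$ of $W$, lying between tiles $u$ and $v$, there is an event $\mathcal E_e$ on which $c_u$ and $c_v$ are connected in $\bbG^{F\cup E(B_u)\cup E(B_v)}[p]$. For any $m$ distinct sides of $W$, the probability that all of their events fail is at most $100^{-m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be a large multiple of $6$ and put $t=\log n$. All limits as $n\to\infty$ below are uniform in $W$ and in the $\kappa$-controlled environment $F$.

\medskip\noindent\emph{Step 1: Arms.}
Identify each tile with $[0,1]^2$ by a fixed bi-Lipschitz map that respects the symmetries of the square. Rescale these coordinates to $[0,n]^2$ and call the integer points \emph{grid points}. Put $x(z)=\lfloor f_t(z)\rfloor$ and $c_v=x(z_v)$. By \eqref{eq:upper}, there is a constant $\ell$ such that $x(z)$ and $x(w)$ have graph distance at most $\ell$ in $\bbG$ whenever $z$ and $w$ are neighbouring grid points. Let $B(z)$ be the graph ball of radius $\ell$ about $x(z)$, and let $B(Z)=\bigcup_{z\in Z}B(z)$. If $z\in u$ and $w\in v$ are grid points, $x\in B(z)$ and $y\in B(w)$, then Lemma \ref{lem:wall} gives
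\begin{equation}\label{eq:geometry}
|\dist(x,b_u)-t|\leq C,\qquad
\dist(x,y)\geq\dist(b_u,b_v)+2t+2\log\min\{\varrho(z,w),1\}-C .
\end{equation}
In particular, for large $n$ the sets $B(z)$ and $B(w)$ are disjoint unless $\varrho(z,w)\leq C/n$.

Let $e$ be a side of $v$, and take coordinates in which $e=\{0\}\times[0,n]$. For an integer $0\leq j\leq n/3$, the \emph{arm} $Z(v,e,j)$ is the set of grid points in $[j,2n/3]\times[n/3,2n/3]$. Thus an arm consists of the central square of the tile, extended towards $e$ up to a gap of width $j$.

Set $\eta_0=10^{-65}$. We choose $D$ so that, for every arm $Z$ of $v$ and every $x\in B(Z)$,
\begin{equation}\label{eq:robust}
\P\bigl(x\conn c_v\text{ at parameter $q$ using the $D$ copies of the edges of }E(B(Z))\bigr)\geq1-\eta_0 .
\end{equation}
To see that this is possible, call $z$ full if every edge of $E(B(z))$ has an open copy. The full points form a site percolation on $Z$ with bounded range of dependence and density at least $1-C(1-q)^D$. By \cite{LSS}, for large $D$ it dominates independent site percolation with density as close to one as we wish. The arms are rectangles of bounded aspect ratio, so the usual Peierls argument shows that any given point of $Z$ is joined to $z_v$ by full points with probability at least $1-\eta_0$. This gives \eqref{eq:robust}, with $D$ depending only on $\bbG$ and a lower bound for $q$.

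\medskip\noindent\emph{Step 2: Remote pairs.}
Let $z$ and $w$ lie in arms of distinct tiles $u$ and $v$ of $W$. There is a constant $c_0>0$ such that $\varrho(z,w)\geq c_0$, unless $u$ and $v$ share a side and both points have coordinate distance less than $n/3$ from it. When $\varrho(z,w)\geq c_0$, we call the pairs in $B(z)\times B(w)$ \emph{remote} for $(u,v)$. For such a pair $(x,y)$, write
\[
x^{-1}y=g_1hg_2,\qquad g_1=x^{-1}b_u,\quad h=b_u^{-1}b_v,\quad g_2=b_v^{-1}y .
\]
By \eqref{eq:geometry},
\begin{equation}\label{eq:triple}
|g_1|,|g_2|\in[t-C,t+C]\qquad\text{and}\qquad|g_1|+|h|+|g_2|\leq|g_1hg_2|+C .
\end{equation}
Define $\lambda_1(h)$ to be the sum of $\kappa(g_1hg_2)$ over all $g_1,g_2$ satisfying \eqref{eq:triple}. Then
\begin{equation}\label{eq:remote}
\P\bigl(\text{some remote pair for $(u,v)$ is connected in }\bbG^F[q]\bigr)\leq\lambda_1(b_u^{-1}b_v).
\end{equation}
By Lemma \ref{lem:count}, each element of $\Gamma$ has a bounded number of factorizations satisfying \eqref{eq:triple}. It follows that $\|\lambda_1\|\leq CT_\kappa(2t-C)$, which tends to zero as $n\to\infty$.

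\medskip\noindent\emph{Step 3: Tuning the gaps.}
By Lemma \ref{lem:wall} there are constants $M$ and $C_0$ such that at most $M$ tiles of a wall have the same vertex $b_v$, and $|b_u^{-1}b_v|\leq C_0$ for adjacent tiles. Let $\eta\in(0,1)$ be a constant for which $\lambda_0(h)=\eta\mathbf 1(|h|\leq C_0)$ satisfies $M\|\lambda_0\|\leq1/4$. For a side $e$ between $u$ and $v$, put
\[
\pi_e(j)=\P\bigl(B(Z(u,e,j))\conn B(Z(v,e,j))\text{ in }\bbG^F[q]\bigr).
\]
We have $\pi_e(0)=1$, while $\pi_e(n/3)\leq\|\lambda_1\|\leq\eta$ for large $n$. Let $j_e\geq1$ be minimal with $\pi_e(j_e)\leq\eta$, and define
\[
B_v=\bigcup_{e\text{ a side of }v}B(Z(v,e,j_e)).
\]
Write $Y=B(Z(u,e,j_e))$ and $Y'=B(Z(v,e,j_e))$. We claim that
\begin{equation}\label{eq:tuned}
q^{4\ell}\eta\leq\pi_e(j_e)\leq\eta\qquad\text{and}\qquad\dist(Y,Y')\to\infty\text{ as }n\to\infty .
\end{equation}
Let $Y_+$ and $Y'_+$ be the corresponding sets for $j_e-1$. Every vertex of $Y_+$ is joined to $Y$ by a path in $Y_+$ of length at most $2\ell$, and similarly for $Y_+'$. This proves the lower bound if $Y_+$ and $Y'_+$ intersect. If they are disjoint, the event $Y_+\conn Y'_+$ is determined by the edges outside $E(Y_+)\cup E(Y'_+)$. It has probability greater than $\eta$, and given those edges a connecting path extends to $Y$ and $Y'$ with probability at least $q^{4\ell}$.

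For each fixed $j$, the two arms with gap $j$ face each other along rows of $n/3+1$ grid points. By \eqref{eq:upper} and \eqref{eq:geometry}, their images are joined by at least $c(j)n$ disjoint paths of length at most $C(j)$. Hence $\pi_e(j)\to1$, and so $j_e\to\infty$. Since $\dist(Y,Y')\geq2\log j_e-C$ by \eqref{eq:geometry}, this proves \eqref{eq:tuned}.

\medskip\noindent\emph{Step 4: Proof of property 1.}
Let $\chi$ be the indicator of $\{g:|g|\leq t+C\}$, and let $\lambda_2$ be the restriction of the summable function $\chi*\kappa*\chi$ to $\{h:|h|\geq R^0/2\}$. Taking first $n$ and then $R^0$ large, we can ensure that $\lambda=\lambda_0+\lambda_1+\lambda_2$ satisfies $M\|\lambda\|\leq1/2$, and that at most $M$ tiles of $\cV$ have the same $b_v$. For all distinct $u,v\in\cV$ we have
\[
\P\bigl(B_u\conn B_v\text{ in }\bbG^F[q]\bigr)\leq\lambda(b_u^{-1}b_v).
\]
This follows from \eqref{eq:remote} and \eqref{eq:tuned} for tiles in the same wall, and from a union bound for tiles in different walls. In particular, the sets $B_v$ with $v\in\cV$ are disjoint.

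If $x$ and $y$ are connected at $q$ in the new environment, then they are connected in the graph obtained from $\bbG^F[q]$ by contracting each of these sets. Take a simple path in the contracted graph. Either $x\conn y$ in $\bbG^F[q]$, or there are distinct $v_1,\ldots,v_m\in\cV$ for which the events
$x\conn B_{v_1}$, $B_{v_1}\conn B_{v_2}$, \ldots, $B_{v_m}\conn y$
occur disjointly in $\bbG^F[q]$. By the BK inequality, the new environment is controlled by the summable function
\[
\kappa'=\kappa+\sum_{m\geq1}M^m\,\kappa*\chi*\lambda^{*(m-1)}*\chi*\kappa .
\]

\medskip\noindent\emph{Step 5: Proof of property 2.}
For a large constant $s$, let
\[
N_v=\{y\in\Gamma:\dist(y,B_v)\leq\dist(y,b_v)+t-s\},
\]
which contains $B_v$ when $t\geq s$. We claim that $N_u$ and $N_v$ are disjoint if $u$ and $v$ are distinct and not adjacent. Suppose that $y$ lies in both, and let $x\in B_u$ and $x'\in B_v$ be nearest to $y$. The four-point inequality for $\bbX$ and the first part of \eqref{eq:geometry} give
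\begin{align*}
\dist(x,x')+\dist(y,b_u)&\leq\max\bigl\{\dist(x,y)+\dist(x',b_u),\ \dist(x',y)+\dist(x,b_u)\bigr\}+C\\
&\leq\dist(y,b_u)+\dist(b_u,b_v)+2t-s+C .
\end{align*}
As $(x,x')$ is remote, this contradicts \eqref{eq:geometry} for large $s$.

For a side $e$ between $u$ and $v$, let $\mathcal E_e$ be the event that $c_u$ and $c_v$ are connected in $\bbG^{F\cup E(B_u)\cup E(B_v)}[p]$ by a path in $N_u\cup N_v$. From any $m$ sides we can select at least $m/32$ for which these regions are disjoint. It therefore suffices to prove that $\P(\mathcal E_e)\geq1-5\eta_0$.

If $x\in B_u$ and $y\notin N_u$, then $\dist(x,y)\geq\dist(x,b_u)+\dist(b_u,y)-C$. Lemma \ref{lem:count} gives
\[
\P\bigl(B_u\conn\Gamma\setminus N_u\text{ in }\bbG^F[q]\bigr)\leq CT_\kappa(t-C)\longrightarrow0 .
\]
Let $Y,Y'$ be as in Step 3, and let $E$ be the set of edges of $\bbG^F$ that lie within $N_u$ but not within $Y$ or within $Y'$. For $S\subseteq Y$ and $S'\subseteq Y'$, let $\psi(S,S')$ be the probability that $S$ and $S'$ are joined by an open path in $E$ at parameter $q$. By \eqref{eq:tuned}, $\psi(Y,Y')\geq q^{4\ell}\eta/2$ for large $n$.

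Now let $S$ and $S'$ be the clusters of $c_u$ and $c_v$ at parameter $p$ in the fully reinforced graphs on $Y$ and $Y'$. They are independent of the labels on $E$. Whenever $Y$ and $Y'$ are joined in $E$, we may choose the endpoints of a connecting path as a function of those labels, and then \eqref{eq:robust} gives
\[
\mathbb E\bigl[\psi(Y,Y')-\psi(S,S')\bigr]\leq2\eta_0\,\psi(Y,Y').
\]
By Markov's inequality, $\psi(S,S')\geq q^{4\ell}\eta/4$ with probability at least $1-4\eta_0$. On this event, Lemma \ref{lem:threshold} and \eqref{eq:tuned} show that for large $n$ the sets $S$ and $S'$ are joined in $E$ at parameter $p$ with conditional probability at least $1-\eta_0$. This proves the required bound. We fix $n$ large enough for all the steps, and then fix $R^0$ as in Step 4.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $D$ be as in Proposition \ref{prop:level}, and fix a sequence $q_k\downarrow q$ in $(q,1)$. Starting from $\kappa_0$, apply the proposition repeatedly with $(\kappa,p)=(\kappa_{k-1},q_k)$ to obtain deterministic $t_k$, $R_k^0$ and $\kappa_k$. Choose an increasing sequence $r_k\geq1$ with $T_{\kappa_k}(r_k)\to0$, and put $R_k=\max\{k,R_k^0,r_k+t_k+C\}$. The numbers $\delta_k\in(0,1/k)$ will be chosen below.

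Sample $(\cA_k)$ from Proposition \ref{prop:subspaces}. Given these families, let $\cW_{k,A}$ be an $(R_k,\delta_k)$-packing in $A$, independently for each $k$ and $A\in\cA_k$. We say that its walls and their tiles have \textbf{level} $k$. A tile of level $k$ is \textbf{discarded} if its base point is within distance $R_k$ of a base point of level $k$ belonging to a different member of $\cA_k$. Define $F_0=\emptyset$ and
\[
F_k=F_{k-1}\cup\bigcup\bigl\{E(B_v):v\text{ has level $k$ and is not discarded}\bigr\},\qquad F=\bigcup_kF_k,
\]
where the sets $B_v$ of level $k$ are constructed from $F_{k-1}$. Undiscarded tiles in different walls of level $k$ have base points at distance at least $R_k$. By induction, $F_k$ is almost surely $\kappa_k$-controlled, so the construction is well defined. The law of $F$ is $\Gamma$-invariant.

\medskip\noindent\emph{The choice of $\delta_k$.}
A ball of radius $R_k$ in $\bbX$ meets at most $C_k$ members of $\cA_k$, where $C_k$ denotes a constant depending only on $R_k$. Its intersection with each of them lies in a ball of radius $R_k$ in that subspace. Since base points lie on the boundaries of disjoint hulls, each packing has a base point in the ball with probability at most $\delta_k$. Thus, for small $\delta_k$,
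\begin{equation}\label{eq:sparse}
\P\bigl(\text{some $B_v$ of level $k$ comes within distance $r_k$ of $o$}\bigr)\leq C_k\delta_k\leq\eps2^{-k}.
\end{equation}
In particular, each edge belongs to $F$ with probability at most $\eps$.

For $A\in\cA_k$, let $\cF_{k,A}$ be generated by the families $(\cA_j)$ and all the packings except the $\cW_{k,A'}$ with $A'\neq A$. Condition on $\cF_{k,A}$, and let $W\in\cW_{k,A}$. Each tile of $W$ is discarded with probability at most $C_k\delta_k$. Two convex subsets of $\bbX$ at distance at least $1$ can stay within distance $R_k$ of each other only along a set of diameter at most $C_k$. Together with Lemma \ref{lem:wall}, this shows that the packings that can discard a given tile can discard at most $C_k$ tiles of $W$ in total. Any $m$ tiles therefore include at least $m/C_k$ that are discarded independently. Each side borders two tiles and each tile has four sides, so, decreasing $\delta_k$, we obtain
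\begin{equation}\label{eq:discard}
\P\bigl(\text{each of $m$ given sides of $W$ borders a discarded tile}\mid\cF_{k,A}\bigr)\leq2^m(C_k\delta_k)^{m/(4C_k)}\leq100^{-m}.
\end{equation}
This completes the construction. The theorem follows from the next two lemmas, the second being applied at every rational $p>q$.

\begin{lemma}
Almost surely, $\bbG^F[q]$ has no infinite cluster.
\end{lemma}

\begin{proof}
Suppose that no set $B_v$ of level greater than $k$ comes within distance $r_k$ of $o$. If $o$ is in an infinite cluster of $\bbG^F[q]$, then it is connected in $\bbG^{F_k}[q]$ to a vertex at distance at least $r_k$. By \eqref{eq:sparse}, the probability that $o$ is in an infinite cluster is at most $T_{\kappa_k}(r_k)+\eps2^{-k}$, which tends to zero.
\end{proof}

\begin{lemma}
For each $p>q$, $\bbG^F[p]$ has a unique infinite cluster almost surely.
\end{lemma}

\begin{proof}
Fix $q<p_0<p_1<p_2<p$, and choose $k_0$ with $q_{k_0}\leq p_0$. We condition on $(\cA_k)$ and consider only walls of level at least $k_0$. We find an infinite cluster along each wall at $p_0$, merge these clusters within each subspace at $p_1$, and merge the different subspaces at $p_2$.

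\medskip\noindent\emph{A single wall.}
Let $W\in\cW_{k,A}$. Call a side $e$ \emph{bad} if it borders a discarded tile or if $\mathcal E_e$ fails. By \eqref{eq:discard} and Proposition \ref{prop:level}, conditionally on $\cF_{k,A}$ any $m$ given sides are all bad with probability at most $2^m100^{-m}=50^{-m}$. The sides form a $5$-regular planar graph, so almost surely there is no infinite path of bad sides. By planar duality, the graph in which tiles are joined across good sides has at most one infinite component.

If no tile within $r$ steps of $v$ belongs to an infinite component, then these tiles are surrounded by a circuit of bad sides of some length $m\geq cr$. There are at most $Cm5^m$ circuits of length $m$ surrounding $v$, so this has probability at most $\sum_{m\geq cr}Cm10^{-m}$. It follows that there is exactly one infinite component. The vertices $c_v$ of its tiles all lie in one infinite cluster $K(W)$ of $\bbG^F[p_0]$, and
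\begin{equation}\label{eq:tight}
\P\bigl(\dist(\beta(z_v),K(W))>r\mid\cF_{k,A}\bigr)\leq\vartheta_k(r)
\end{equation}
for every tile $v$ of $W$, where $\vartheta_k$ is deterministic and tends to zero as $r\to\infty$.

\medskip\noindent\emph{A single subspace.}
Condition on two packings in $A$, possibly equal, and let $W$ and $W'$ be walls from them. We claim that almost surely there is a wall $W''$ in $A$, of higher level than both, whose hull contains the base points of infinitely many tiles of $W$ and of infinitely many tiles of $W'$.

Let $j$ be large with $A\in\cA_j$. Join two adjacent tiles of $W$ if their base points lie in the same hull of $\cW_{j,A}$. This defines a bond percolation on the adjacency graph of the tiles, in which each edge is closed with probability at most $\delta_j$. Its law is invariant under the quasi-Fuchsian group of $W$, which acts freely on the tiles with a fixed finite number of orbits. We now use the mass transport of \cite{BLPS}. Let each tile in a finite component divide a unit mass equally among the boundary edges of that component, delivering each share to the inner endpoint. The adjacency graph is nonamenable, so a tile receives mass at most $C$ for each closed edge incident to it. Hence a given tile $v$ lies in a finite component with probability at most $C\delta_j$.

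The same holds for a given tile $v'$ of $W'$. For large $j$, the base points of $v$ and $v'$ lie in a common hull with probability at least $1-\delta_j$. So $\cW_{j,A}$ contains a suitable $W''$ with probability at least $1-C\delta_j$. Since $A\in\cA_j$ for infinitely many $j$, the claim follows.

Now condition on the packings $\cW_{k,A}$ and $\cW_{j,A}$, where $k\neq j$. Consider any $W\in\cW_{k,A}$ and $W''\in\cW_{j,A}$ such that $\Hull(W'')$ contains the base points $x_i$ of infinitely many tiles of $W$. These points tend to infinity by Lemma \ref{lem:wall}, and they lie within bounded distance of the base points of $W''$. The information we have conditioned on is contained in both $\cF_{k,A}$ and $\cF_{j,A}$. By \eqref{eq:tight}, both $\dist(x_i,K(W))$ and $\dist(x_i,K(W''))$ are therefore tight, and Lemma \ref{lem:merge} shows that $K(W)$ and $K(W'')$ are close. Combining this with the claim and applying Lemma \ref{lem:merge} again, we deduce that the clusters $K(W)$ of all walls from the packings in $A$ lie in a single cluster $K(A)$ of $\bbG^F[p_1]$.

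\medskip\noindent\emph{The whole space.}
Given $A\in\cA$, fix $k\geq k_0$ with $A\in\cA_k$. The distance from $x\in A$ to the nearest base point of $\cW_{k,A}$ is finite, and its law does not depend on $x$. By \eqref{eq:tight}, the family $(\dist(x,K(A)))_{x\in A}$ is tight. If $A$ and $A'$ share a geodesic, Lemma \ref{lem:merge}, applied to a sequence of points on this geodesic, shows that $K(A)$ and $K(A')$ are close. By property 3 of Proposition \ref{prop:subspaces}, all the clusters $K(A)$ lie in one infinite cluster of $\bbG^F[p_2]$. This cluster has been selected equivariantly, so the last part of Lemma \ref{lem:merge} gives uniqueness at $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dimension}}\label{sec:end}

For $d\geq3$, apply Theorem \ref{thm:main} to any cocompact lattice in $\Isom(\bbH^d)$. The graph $\bbG^F$, rooted at the identity, is unimodular because $F$ is $\Gamma$-invariant. It has bounded degrees and is quasi-isometric to $\bbH^d$.

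For $d=2$ we recall the argument of Gaboriau and Lyons \cite{Gab,Lyo}. Suppose that $(G,\rho)$ is an example with degrees at most $\Delta$. Passing to an ergodic component, we may assume that $p_c=p_u$ is constant. Since $G$ is quasi-isometric to $\bbH^2$, it has nonconstant harmonic Dirichlet functions \cite[Chapter 9]{LP}. Its space of square-summable gradients therefore has von Neumann dimension $1+a$ for some $a>0$; see \cite[Sections 5 and 7]{AL}. Restricting gradients to a connected spanning subgraph is injective, so every unimodular connected spanning subgraph has expected degree at least $2+2a$.

Take $p<p_c<p'$, with $p'=1$ if $p_c=1$. Then $G[p]$ has only finite clusters, and $G[p']$ has a unique infinite cluster $K$ \cite[Section 6]{AL}. Inside $K$, keep a uniform spanning tree of each $p$-cluster and all edges with labels in $(p,p']$. From each vertex outside $K$, keep one uniformly chosen edge leading closer to $K$. This is a connected spanning subgraph, and by mass transport its expected degree is at most $2+\Delta(p'-p)$. Letting $p'-p\to0$ gives a contradiction. \qed

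\medskip

Subdividing every edge of $\bbG^F$ once gives a simple graph with $p_c=p_u=\sqrt q$. The line graph of this simple graph has $p_c=p_u$ for site percolation. Both graphs have bounded degrees, are quasi-isometric to $\bbX$, and can be rooted so as to be unimodular, by the replacement construction described in \cite{AH}.

Our results answer the analogue of Question \ref{q:main} for every rank one symmetric space of noncompact type except the complex, quaternionic and octonionic hyperbolic planes. The chain of subspaces in Proposition \ref{prop:subspaces} is not available in these three spaces, and we leave them open.

\end{document}
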